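# Symmetric curves and the origin: a proof by counting cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantor, D'Amico, Frick and Myzelev proved that if a closed curve in $\mathbb R^{2d}$ is equivariant for a linear $\mathbb Z/p$-action without nonzero fixed vectors, then the origin is a convex combination of $d+1$ of its points. Their proof rests on Dold's generalization of the Borsuk–Ulam theorem. We give a short, self-contained proof that counts cones by the signs of their determinants. One of the points may be prescribed, and the others may be taken from different curves.

## 1. Introduction

Throughout, $S^1=\mathbb R/\mathbb Z$, $d\ge1$, and curves are continuous.

**Theorem 1** (Cantor, D'Amico, Frick and Myzelev [2, Theorem 1.1]). *Let $p$ be a prime. Let $\mathbb Z/p$ act on $S^1$ by rotations, and linearly on $\mathbb R^{2d}$ with $0$ as its only fixed point. Let $\gamma\colon S^1\to\mathbb R^{2d}$ be equivariant. Then:*

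1. *The origin is a convex combination of at most $d+1$ points of $\gamma(S^1)$.*
2. *There is a closed interval $I\subset S^1$ of length $d/(d+1)$ on which every function $t\mapsto\langle a,\gamma(t)\rangle$, $a\in\mathbb R^{2d}$, has a zero.*

A sentence preceding the theorem in [2] says that the action need not be linear, provided it preserves rays. Section 4 shows that this extension is false for every $d\ge2$ and every $p$, and proves it for $d=1$. So the word "linearly" cannot be omitted.

### Previous work

For the trigonometric moment curve, part 2 is due to Babenko [1], and the length $d/(d+1)$ is optimal. In general, every orbit in $\mathbb R^{2d}$ sums to zero, so Carathéodory's theorem gives part 1 with $2d+1$ points. The difficulty is to reduce this to $d+1$.

The simplest earlier proof I know is that of [2], with its spaces of probability measures removed. If part 1 fails, taking convex combinations and normalizing gives an equivariant map
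$$(S^1)^{*(d+1)}\cong S^{2d+1}\longrightarrow S^{2d-1},$$
which contradicts Dold's theorem [3].

This reduction is brief because Dold's theorem contains all the difficulty. Its standard proofs use the fixed point index, or homology and the Hopf trace formula [3, 7]. Pramanik's recent combinatorial version [8] uses equivariant chain maps and Lefschetz numbers. It concerns simplicial maps, so applying it to the map above also requires equivariant triangulation and simplicial approximation.

### What is new

We give a direct proof of the following stronger statement.

**Theorem 2.** *Let $p$ be a prime, and let $A\colon\mathbb R^{2d}\to\mathbb R^{2d}$ be a linear map with $A^p=\mathrm{id}$ and no nonzero fixed vector. Let $\gamma_1,\dots,\gamma_d\colon S^1\to\mathbb R^{2d}$ be curves with $\gamma_j(t+1/p)=A\gamma_j(t)$. Then for every $b\in\mathbb R^{2d}$ there are $t_1,\dots,t_d\in S^1$ such that*
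$$0\in\operatorname{conv}\{b,\gamma_1(t_1),\dots,\gamma_d(t_d)\}.$$

**Proof of Theorem 1 from Theorem 2.** Let $A$ be the action of the group element that rotates $S^1$ by $1/p$. Taking $\gamma_1=\dots=\gamma_d=\gamma$ and $b=\gamma(0)$ gives part 1.

The points $0,t_1,\dots,t_d$ miss some open arc of length $1/(d+1)$. Let $I$ be its complement. A convex combination of the values of $\langle a,\gamma(\cdot)\rangle$ at these points is zero, so the intermediate value theorem gives a zero in $I$. ∎

Theorem 2 could also be deduced from Dold's theorem. The contribution here is a complete proof that needs no Borsuk–Ulam type theorem, homotopy, homology, degree theory or simplicial approximation. It uses linear algebra and elementary facts about compactness and connectedness. The only objects it subdivides are the curves themselves.

The idea is as follows. Given $d$ closed polygons, choose one edge from each, and take the cone spanned by the $2d$ endpoints. Counted with signs, these cones cover space a constant number of times. Exchanging one symmetric polygon for another changes this number by a multiple of $p$. For regular polygons in $d$ complementary planes, the number is a product of integers between $1$ and $p-1$. So it is never zero.

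The ingredients have classical origins. The signed count is a mapping degree, made explicit as for the multi-fans of Hattori and Masuda [4], and its constancy is the usual wall-crossing argument. Comparing with a model modulo the group order is the principle behind Krasnosel'skii's congruence for equivariant degrees; see [6]. Choosing one point and one edge from each of several cycles appears in Karasev and Petrov [5], following Vučić and Živaljević [10]. We use no result from these works.

## 2. The covering number

A *polygon* is a finite cyclic sequence of points in $\mathbb R^{2d}$. Its *edges* are the ordered pairs of consecutive vertices. Points may repeat, and vertices and edges are distinguished by their positions in the sequence.

Given polygons $X_1,\dots,X_d$, a *selection* $\sigma=(e_1,\dots,e_d)$ consists of one edge $e_j$ of each $X_j$. We regard $\sigma$ as an ordered list of $2d$ vectors, and write $C_\sigma$ for the cone of their nonnegative combinations. Call $(X_1,\dots,X_d)$ *nondegenerate* if every selection is a basis. In that case put
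$$w(v)=\sum_\sigma \operatorname{sgn}(\det\sigma)\,\chi_\sigma(v),\tag{1}$$
where $\chi_\sigma$ is $1$ in the interior of $C_\sigma$, $\frac12$ on its boundary, and $0$ outside.

Let $U$ be the set of vectors that are not linear combinations of $2d-2$ or fewer vertices. It is the complement of finitely many subspaces of codimension at least two, so it is open, dense and connected.

**Lemma 3.** *The function $w$ is constant on $U$.*

**Proof.** It suffices to show that $w$ is constant near each $u\in U$. Only the terms with $u\in\partial C_\sigma$ can vary near $u$.

For such a selection $\sigma$, exactly one coordinate of $u$ in the basis $\sigma$ is zero, and the others are positive. Thus there is exactly one edge $e_j$ of which $u$ uses only one endpoint, say $y$. Replace $e_j$ by the other edge of $X_j$ at $y$. The expansion of $u$ is unchanged, so this operation splits the terms in question into pairs.

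Consider one pair, with $j$th edges $(x,y)$ and $(y,z)$, and put
$$\ell(v)=\det(e_1,\dots,e_{j-1},\,v,\,y,\,e_{j+1},\dots,e_d).$$
The two selections have determinants $\ell(x)$ and $-\ell(z)$. By Cramer's rule, their cones agree near $u$ with the half-spaces $\ell(v)/\ell(x)\ge0$ and $\ell(v)/\ell(z)\ge0$. Near $u$, the pair therefore contributes
$$\frac{\operatorname{sgn}\ell(x)+\operatorname{sgn}\ell(v)}2-\frac{\operatorname{sgn}\ell(z)+\operatorname{sgn}\ell(v)}2,$$
which does not depend on $v$. ∎

Call this constant the *covering number* $W(X_1,\dots,X_d)$. It is an integer, because we can evaluate (1) at a point of $U$ on the boundary of no cone. It has two immediate properties.

**(a)** If $W(X_1,\dots,X_d)\ne0$, the cones $C_\sigma$ cover $\mathbb R^{2d}$. Indeed, their union is closed and contains $U$.

**(b)** If $\det A>0$, then $W(AX_1,\dots,AX_d)=W(X_1,\dots,X_d)$. To see this, evaluate the left side at $Av$ and the right side at $v$.

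## 3. Proof of Theorem 2

Since $A$ has finite order, it splits into plane rotations and eigenvalues $\pm1$. The eigenvalue $1$ is excluded, and $-1$ occurs only when $p=2$ and $A=-\mathrm{id}$. So, after a linear change of coordinates, $\mathbb R^{2d}=\mathbb C^d$ and
$$A=\operatorname{diag}\bigl(e^{2\pi i k_1/p},\dots,e^{2\pi i k_d/p}\bigr)$$
with integers $0<k_j<p$. In particular, $A$ is an isometry of real determinant $1$.

**Step 1: model polygons.** Let $Q_j$ be the polygon in the $j$th coordinate plane $\mathbb C$ with vertices
$$q_{j,r}=e^{\pi i k_jr/p},\qquad r\in\mathbb Z/2p.$$
Then $Aq_{j,r}=q_{j,r+2}$. Each edge turns counterclockwise about the origin through the angle $\pi k_j/p\in(0,\pi)$. The total angle is $2\pi k_j$, so the sectors spanned by the edges cover almost every point of that plane $k_j$ times.

Every selection from $(Q_1,\dots,Q_d)$ has positive determinant, and its cone is a product of such sectors. Since $p$ is prime,
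$$W(Q_1,\dots,Q_d)=k_1\cdots k_d\not\equiv0\pmod p.\tag{2}$$

**Step 2: approximating polygons.** Fix $m\ge2$. For $1\le j\le d$ and $0\le r<m$, choose a vector $x_{j,r}$ at distance less than $1/m$ from $\gamma_j(r/(mp))$. Call these $dm$ vectors *free*. The rule $x_{j,r+m}=Ax_{j,r}$ extends them to polygons $P_1,\dots,P_d$ with $mp$ vertices each.

Let $L_j$ be the polygon that goes forward along one period of $P_j$ and returns along one period of $Q_j$:
$$L_j=(x_{j,0},\,x_{j,1},\,\dots,\,x_{j,m},\,q_{j,2},\,q_{j,1},\,q_{j,0}).$$

We choose the free vectors so that every tuple $(X_1,\dots,X_d)$ with $X_j\in\{P_j,Q_j,L_j\}$ is nondegenerate. To see that this is possible, consider any selection. Its $q$-vertices are linearly independent, since each $Q_j$ supplies at most one vertex or two consecutive ones. Its $x$-vertices are images of distinct free vectors under powers of $A$, because $m\ge2$, so some values of the free vectors make the selection a basis. Thus each of the finitely many determinants is a nonzero polynomial in the free vectors, and their product cannot vanish on a nonempty open set.

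**Step 3: exchanging one polygon.** Fix $j$ and write
$$W_j(X)=W(Q_1,\dots,Q_{j-1},X,P_{j+1},\dots,P_d).$$
The map $A$ shifts each of the other $d-1$ polygons cyclically. So, by (b), $W_j(A^sL_j)$ is defined and equals $W_j(L_j)$ for every $s$.

Together, the polygons $L_j,AL_j,\dots,A^{p-1}L_j$ traverse each edge of $P_j$ once forward and each edge of $Q_j$ once backward. They traverse each connecting edge $(A^sx_{j,0},A^sq_{j,0})$ once in each direction. Reversing an edge changes the sign of the corresponding terms in (1). Evaluating all the sums at a common point therefore gives
$$W_j(P_j)-W_j(Q_j)=\sum_{s=0}^{p-1}W_j(A^sL_j)=p\,W_j(L_j).$$
Applying this for $j=1,\dots,d$ and using (2), we obtain
$$W(P_1,\dots,P_d)\equiv W(Q_1,\dots,Q_d)\not\equiv0\pmod p.$$

**Step 4: the limit.** By (a), the vector $-b$ lies in the cone of some selection from $(P_1,\dots,P_d)$. Grouping the two endpoints of each edge gives
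$$b+c_1y_1+\dots+c_dy_d=0,$$
where $c_j\ge0$ and $y_j$ lies on a segment joining consecutive vertices of $P_j$. Hence $0\in\operatorname{conv}\{b,y_1,\dots,y_d\}$.

Let $m\to\infty$. By uniform continuity, the distance from $y_j$ to $\gamma_j(S^1)$ tends to zero. Along a subsequence, the convex coefficients converge and each $y_j$ converges to a point $\gamma_j(t_j)$. This proves Theorem 2. ∎

## 4. Nonlinear actions

This section is not needed for the proof above. It settles the extension of Theorem 1 to actions by homeomorphisms that map rays from the origin onto such rays. The argument in [2] does not cover these actions: the proof of its Lemma 3.3 uses the identity $\sum\lambda_i\gamma(g\cdot x_i)=g\cdot\sum\lambda_i\gamma(x_i)$, which relies on linearity.

**Proposition 4.** *For ray-preserving actions, both conclusions of Theorem 1 can fail for every $d\ge2$ and every prime $p$. Both hold for $d=1$.*

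**Proof.** Let $d\ge2$. On $\mathbb C^d$ define
$$h(z_1,\dots,z_d)=(z_1,\,z_2+|z_1|,\,z_3,\dots,z_d),\qquad T(z)=h\bigl(e^{2\pi i/p}h^{-1}(z)\bigr).$$
The map $h$ is a positively homogeneous homeomorphism. So $T$ preserves rays, has order $p$, and fixes only $0$. The curve
$$\gamma(t)=h(e^{2\pi it},0,\dots,0)=(e^{2\pi it},1,0,\dots,0)$$
satisfies $\gamma(t+1/p)=T\gamma(t)$. The linear functional $\operatorname{Re}z_2$ equals $1$ on the whole curve, so both conclusions fail.

Now let $d=1$, let $T$ generate the action, and suppose that part 1 fails. Then $\gamma$ avoids $0$, and its directions $\gamma(t)/|\gamma(t)|$ form a compact connected subset of the unit circle with no antipodal pair. This set is a closed arc, possibly a point. The map $T$ induces a continuous self-map of the arc, which has a fixed point by the intermediate value theorem.

On the corresponding ray, $T$ is an increasing homeomorphism of finite order, hence the identity. This contradicts the assumption that only $0$ is fixed. So part 1 holds, and part 2 follows as in Section 1. ∎

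## 5. Two remarks

**Composite order.** Once $A$ is in diagonal form, primality is used only in (2). The same proof therefore gives Theorem 2 for any integer $p\ge2$ and $A=\operatorname{diag}(e^{2\pi ik_j/p})$, provided that $p\nmid k_1\cdots k_d$.

**Different curves.** Theorem 2 contains the "seating couples" theorem of Preissmann and Mischler [9]: if $p=2d+1$ is prime, the nonzero residues modulo $p$ can be split into pairs with any prescribed nonzero differences $s_1,\dots,s_d$. The following deduction is a geometric form of the argument in [5].

Let $u_r$, $r\in\mathbb Z/p$, be the vertices of a regular simplex centred at $0$ in $\mathbb R^{2d}$, and let $Au_r=u_{r+1}$. On $[0,1/p]$, let $\gamma_j$ follow the polygonal path $u_0,u_{s_j},u_{2s_j},\dots$ until it reaches $u_1$, and extend it by symmetry. Apply Theorem 2 with $b=u_0$. A convex combination of the vertices that equals $0$ must use all $2d+1$ of them. So the $d$ edges carrying the points $\gamma_j(t_j)$ form the required partition.
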